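\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\uX}{\underline{X}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\ue}{\underline{e}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\title[The Plateau problem in nonnegative curvature]{The Plateau Problem for Strictly Locally Convex Hypersurfaces in Manifolds of Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Plateau problem for strictly locally convex immersed hypersurfaces of prescribed Gauss curvature in every complete Riemannian manifold of nonnegative sectional curvature, assuming only a strictly locally convex subsolution. This proves Spruck's conjecture for these ambient spaces, in all dimensions and for every topological type. The result extends to a class of concave curvature functions, and in simply connected space forms the prescribed Gauss curvature may depend on the normal. The proof combines an existence theorem for a shifted equation, valid in every complete manifold, with curvature estimates that need no global graph representation.
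\end{abstract}

\maketitle

\section{Introduction}

Let $(N,\bar g)$ be a complete Riemannian manifold of dimension $n+1$, $n\geq2$, and let $\Sigma$ be a compact connected $n$-manifold with nonempty boundary. Immersions $X:\Sigma\to N$ are always smooth up to the boundary. We call $X$ \emph{strictly locally convex} if its principal curvatures $\kappa[X]=(\kappa_1,\dots,\kappa_n)$ are positive with respect to a unit normal $\nu$, the outer normal. Given one such immersion $\uX$, we study the Plateau problem
\begin{equation}\label{P}
f(\kappa[X])=\psi(X,\nu)\quad\mbox{in }\Sigma,\qquad X=\uX\quad\mbox{on }\partial\Sigma .
\end{equation}
Here $\psi$ is a smooth positive function on the unit tangent bundle of $N$. The symmetric function $f$ is smooth in the positive cone $\mathbb R^n_+$, continuous on its closure, and satisfies
\begin{gather}
\partial f/\partial\lambda_i>0,\qquad f\mbox{ is concave and homogeneous of degree one},\label{f1}\\
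f=0\ \mbox{ on }\partial\mathbb R^n_+,\qquad \lim_{R\to\infty}f(1,\dots,1,R)=\infty.\label{f2}
\end{gather}
The main example is $f=\sigma_n^{1/n}$, where $\sigma_n=\kappa_1\cdots\kappa_n$ is the Gauss curvature. Other examples are $(\sigma_n\sigma_k)^{1/(n+k)}$; the quotients $(\sigma_n/\sigma_k)^{1/(n-k)}$, $1\le k<n$, are excluded by \eqref{f2}. We call $\uX$ a \emph{subsolution} if $f(\kappa[\uX])\geq\psi(\uX,\unu)$.

Spruck \cite{Sp} conjectured that, for constant Gauss curvature in Euclidean space, a strictly locally convex subsolution is enough to solve \eqref{P}. Graphs had been treated by Caffarelli, Nirenberg and Spruck \cite{CNS} and by Guan and Spruck \cite{GS93}. The conjecture was proved by Guan and Spruck \cite{GS02} and by Trudinger and Wang \cite{TW}, and was extended to more general $f$ in \cite{GS04}.

In nonpositively curved spaces the theory is also well developed. Labourie \cite{Lab} treated surfaces in negatively curved Hadamard $3$-manifolds. Smith solved the problem in Hadamard manifolds of any dimension, for Gauss curvature in \cite{Sm14} and, subject to one scalar condition, for general convex curvature functions in \cite{Sm20}.

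In positive curvature, the results known to us restrict the subsolution. Nehring \cite{Neh} requires it to lie in a suitable closed convex hypersurface. Sui \cite{Sui}, whose paper is our starting point, solves the Gauss curvature equation with general $\psi(X,\nu)$ in $\mathbb R^{n+1}$, $\mathbb H^{n+1}$ and the open hemisphere $\mathbb S^{n+1}_+$. There the subsolution is a radial graph over a domain of $\mathbb S^n$ containing no hemisphere.

We show that in nonnegative curvature no restriction on the shape of the subsolution is needed. Throughout, $k_0>0$ denotes the smallest principal curvature of $\uX$. \emph{Condition} (A) means that one of the following holds.
\begin{enumerate}
\item[(A1)] The sectional curvature of $N$ is at least $-a^2$, where $0\le a<k_0$.
\item[(A2)] $N$ carries a smooth function with positive definite Hessian.
\end{enumerate}
If $N$ has nonnegative sectional curvature, then (A1) holds for every $\uX$. \emph{Condition} (B) means that one of the following holds.
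\begin{enumerate}
\item[(B1)] $\psi$ does not depend on $\nu$.
\item[(B2)] $N$ has constant sectional curvature and $f=\sigma_n^{1/n}$.
\end{enumerate}

Our first result is a curvature estimate. Let $\D$ be the class of immersions obtained by moving $\uX$ inward through strictly locally convex immersions with fixed boundary (Definition \ref{defD}). We write $\kappa-\epsilon$ for $(\kappa_1-\epsilon,\dots,\kappa_n-\epsilon)$.

\begin{thm}\label{T1}
Assume {\rm(A)} and {\rm(B)}. There are $\epsilon_1,C>0$, depending only on $N$, $\uX$, $f$ and $\psi$, with the following property. If $0\le\epsilon\le\epsilon_1$, $\frac12\le\vartheta\le1$, and $X\in\D$ satisfies $\kappa_i>\epsilon$ and $f(\kappa-\epsilon)=\vartheta\,\psi(X,\nu)$, then
\[ C^{-1}\le\kappa_i-\epsilon\le C\quad\mbox{on }\Sigma,\qquad i=1,\dots,n. \]
\end{thm}

Estimates of this kind usually rely on a strictly convex function on $N$, and a compact manifold has none. Under (A1) we construct a substitute on the hypersurface itself, from the distance to $\uX$ measured in the abstract region swept out by the deformation. The idea comes from the theorem of Cheeger and Gromoll \cite{CG} on the concavity of the distance to a convex boundary. Our region is not convex, so shortest paths may run along the unknown hypersurface or end on its boundary. We show that the concavity survives in both cases.

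The main result of the paper is the following.

\begin{thm}\label{T2}
Assume {\rm(A)} and {\rm(B)}, and let $\uX$ be a strictly locally convex subsolution. Then \eqref{P} has a smooth strictly locally convex solution $X:\Sigma\to N$. It is homotopic to $\uX$ through strictly locally convex immersions with the same boundary values.
\end{thm}

\begin{cor}\label{cor}
Let $\uX:\Sigma\to N$ be strictly locally convex.
\begin{enumerate}[{\rm(i)}]
\item If $N$ is complete with nonnegative sectional curvature, then for every $0<K\le\min\sigma_n(\kappa[\uX])$ there is a strictly locally convex immersion of $\Sigma$ with constant Gauss curvature $K$ and the same boundary values as $\uX$.
\item If $N$ is $\mathbb R^{n+1}$, $\mathbb H^{n+1}$ or the whole sphere $\mathbb S^{n+1}$, and $\sigma_n(\kappa[\uX])\geq\psi(\uX,\unu)$, then there is such an immersion with $\sigma_n(\kappa)=\psi(X,\nu)$.
\end{enumerate}
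\end{cor}

To our knowledge, (i) is new even for the round sphere. It also applies to all compact symmetric spaces. Part (ii) removes the radial graph assumption and both hemisphere assumptions from the existence theorem of \cite{Sui}, for smooth subsolutions.

The main difficulty in the existence proof is that locally convex immersions may collapse along geodesics, while the hyperplane sections used to exclude this in \cite{GS02,TW} are not available. We first solve a shifted equation, for which collapse can be excluded by a purely local argument. This requires no assumption on $N$.

\begin{thm}\label{T3}
Let $N$ be any complete Riemannian manifold and $0<\epsilon<k_0$. Suppose that $f(\kappa[\uX]-\epsilon)\geq\psi(\uX,\unu)$. Then there is $X\in\D$ with $\kappa_i>\epsilon$ and $f(\kappa[X]-\epsilon)=\psi(X,\nu)$.
\end{thm}

To prove this we solve a penalized Dirichlet problem in a thin slab on the inner side of the subsolution, using the degree theory of Li \cite{Li} as in \cite{Sui}. The result is either a solution, or a new subsolution whose area is smaller by a fixed amount. Hence the procedure ends after finitely many steps. Theorem \ref{T1} then allows us to let $\epsilon\to0$.

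Section 2 introduces the class $\D$ and collects formulas. Section 3 contains the $C^1$ estimates and the boundary estimates for second derivatives. Theorem \ref{T1} is proved in Section 4, Theorem \ref{T3} in Section 5 and Theorem \ref{T2} in Section 6. The proof of the $C^1$ estimate near the boundary is given in the Appendix.

\section{Strictly locally convex hypersurfaces in Riemannian manifolds}

Let $g$ be the metric induced by $X$, and let $\nabla$, $\bn$ be the connections of $g$, $\bar g$. The second fundamental form is $h(\xi,\xi')=\langle\bn_\xi\nu,\xi'\rangle$. The \emph{inner side} of the hypersurface is the side to which $-\nu$ points. A geodesic tangent to a strictly locally convex hypersurface lies, near the point of contact, strictly on the outer side. We write $\Sigma^\circ$ for the interior of $\Sigma$, and $e$ for the inward unit conormal along $\partial\Sigma$. Underlined symbols refer to $\uX$. The letters $c,C$ denote positive constants which may change from line to line.

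\subsection{Inward deformations}

\begin{defn}\label{defD}
An \emph{inward deformation} is a family $X_t$, $0\le t\le T$, of strictly locally convex immersions with $X_0=\uX$ and $X_t=\uX$ on $\partial\Sigma$, with the following property. There is a finite partition of $[0,T]$ such that on each $\Sigma\times[t_{j-1},t_j]$ the family is smooth and
\[ \partial_tX_t=-\phi\,\nu,\qquad \phi>0\ \mbox{ in }\Sigma^\circ,\qquad \partial_e\phi>0\ \mbox{ on }\partial\Sigma . \]
The class $\D$ consists of the immersions $X_T$ obtained in this way, including $\uX$.
\end{defn}

A tangential component of the velocity can be removed by diffeomorphisms of $\Sigma$ fixing $\partial\Sigma$ pointwise, and we do so without comment.

Since $\partial_tg=-2\phi h\le0$, every $X\in\D$ satisfies
\begin{equation}\label{short}
g\le\underline g .
\end{equation}
Thus the areas and intrinsic diameters in $\D$ are bounded, and all the images lie in a fixed compact subset of $N$.

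Along $\partial\Sigma$ we can write
\begin{equation}\label{angle}
\nu=\cos\theta\,\unu+\sin\theta\,\ue,\qquad e=\cos\theta\,\ue-\sin\theta\,\unu,
\end{equation}
with $\theta$ continuous in $t$ and $\theta=0$ at $t=0$. Since $\bn_t\nu=\nabla\phi$, we have $\partial_t\theta=\partial_e\phi>0$.

Let $\mathbf B$ be the vector valued second fundamental form of $\uX|_{\partial\Sigma}$ in $N$. For a unit vector $\xi$ tangent to $\partial\Sigma$ write
\[ -\mathbf B(\xi,\xi)=R\,(\cos\alpha\,\unu-\sin\alpha\,\ue),\qquad R>0 . \]
Then $R\cos\alpha=\underline h(\xi,\xi)\geq k_0$ and $R\le C$. So we can take $|\alpha|\le\frac\pi2-\theta_0$, where $\theta_0>0$ depends only on $\uX$. By \eqref{angle},
\begin{equation}\label{tang}
h(\xi,\xi)=R\cos(\theta+\alpha),\qquad\langle\mathbf B(\xi,\xi),e\rangle=R\sin(\theta+\alpha).
\end{equation}
As $h$ stays positive during the deformation,
\begin{equation}\label{range}
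|\theta+\alpha|<\frac\pi2,\qquad 0\le\theta\le\pi-\theta_0 .
\end{equation}

\subsection{The shifted equation}

Fix $\epsilon_0<k_0$. We consider $X\in\D$ satisfying
\begin{equation}\label{E}
f(\lambda)=\Psi,\qquad\lambda_i=\kappa_i-\epsilon>0,\qquad 0\le\epsilon\le\epsilon_0 .
\end{equation}
We assume that $\Psi$ has \emph{size} $\Lambda$. This means that near each point of $\Sigma$ it has the form $\tilde\Psi(X,\nu)$, where $\tilde\Psi$ is a smooth function on an open subset of the unit tangent bundle with $\tilde\Psi\geq\Lambda^{-1}$ and $\|\tilde\Psi\|_{C^2}\le\Lambda$. Unless stated otherwise, constants in estimates for \eqref{E} depend only on $N,\uX,f,\epsilon_0,\Lambda$.

For a positive symmetric matrix $P$ let $F(P)$ be the value of $f$ at its eigenvalues. Let $F^{ij}$, $F^{pq,rs}$ be the derivatives of $F$ at $h-\epsilon g$, and put $\T=\sum F^{ii}$. We compute in orthonormal frames in which $h$ is diagonal at the given point, with $\kappa_1\geq\dots\geq\kappa_n$. By \eqref{f1},
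\begin{equation}\label{F1}
0<F^{11}\le\dots\le F^{nn},\qquad\sum F^{ii}\lambda_i=\Psi,\qquad F^{ij}P_{ij}\geq F(P)\quad\mbox{for all }P>0 .
\end{equation}
Consequently
\begin{equation}\label{F2}
\T\geq c,\qquad F^{ii}\kappa_i\le C\T,\qquad\kappa_n\le C,\qquad\T\geq f(\lambda_1,1,\dots,1)-\Psi .
\end{equation}
By \eqref{f2}, an upper bound for $\T$ gives an upper bound for $\kappa_1$, and an upper bound for $\kappa_1$ gives a positive lower bound for $\lambda_n$.

The Codazzi and Gauss equations give
\begin{gather}
\nabla_kh_{ij}=\nabla_jh_{ik}+O(1),\label{cod}\\
\nabla_{ii}h_{jj}=\nabla_{jj}h_{ii}+\kappa_i\kappa_j(\kappa_j-\kappa_i)+O(1+\kappa_1).\label{sim}
\end{gather}
If $N$ has constant curvature $K_N$, the two error terms are $0$ and $K_N(\kappa_j-\kappa_i)$.

Let $\Psi^l$ be the derivatives of $\tilde\Psi$ with respect to $\nu$. Differentiating \eqref{E} we obtain, for each fixed $j$,
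\begin{gather}
F^{ii}\nabla_jh_{ii}=\Psi^j\kappa_j+O(1),\label{d1}\\
F^{ii}\nabla_{jj}h_{ii}+F^{pq,rs}\nabla_jh_{pq}\nabla_jh_{rs}=\Psi^l\nabla_lh_{jj}+O(1+\kappa_j^2).\label{d2}
\end{gather}
If $\tilde\Psi$ does not depend on $\nu$, the last error term is $O(1+\kappa_j)$. Define
\[ L=F^{ij}\nabla_{ij}-\Psi^l\nabla_l . \]
For a function $\omega$ defined locally on $N$ we have $\nabla^2\omega=\bn^2\omega-\langle\bn\omega,\nu\rangle h$, so
\begin{equation}\label{Lfun}
L\omega=F^{ij}\bn_{ij}\omega-\epsilon\langle\bn\omega,\nu\rangle\T+O(|\bn\omega|).
\end{equation}
For a local vector field $Z$ on $N$ with bounded $C^2$ norm, put $\tau_Z=\langle Z,\nu\rangle$. Then
\begin{equation}\label{dtau}
\nabla_i\tau_Z=\kappa_iZ_i+\langle\bn_iZ,\nu\rangle,\qquad
\nabla_{ii}\tau_Z=\sum_kZ_k\nabla_ih_{ik}-\kappa_i^2\tau_Z+O(1+\kappa_i).
\end{equation}
Together with \eqref{F2}, \eqref{cod} and \eqref{d1} this yields
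\begin{equation}\label{Ltau}
L\tau_Z=-\tau_Z\sum F^{ii}\kappa_i^2+O(\T).
\end{equation}

\section{A priori estimates}

No curvature assumption on $N$ is made in this section.

\subsection{$C^1$ estimates}

The two lemmas below do not use the equation. In both, $(x,z)\in\mathbb R^n\times\mathbb R$ are local coordinates on $N$, and $\partial_z$ points to the inner side of the graphs in question. We write $B_r=\{|x|<r\}$ and $B_r^+=B_r\cap\{x_n\geq0\}$.

\begin{lemma}\label{bdry}
For each $p\in\partial\Sigma$ there are coordinates $(x,z)$ centered at $\uX(p)$ and constants $r,C>0$ with the following properties. Near $p$, $\uX$ parametrizes $\{z=0,\ x_n\geq0\}$. Every $X\in\D$ maps a neighborhood of $p$ diffeomorphically onto a graph $z=u(x)$, $x\in B_r^+$, with
\[ u\geq0,\qquad u=0\ \mbox{ on }\{x_n=0\},\qquad|Du|\le C . \]
\end{lemma}

The proof is in the Appendix. We fix finitely many of these \emph{boundary charts} whose parts over $B^+_{r/4}$ cover $\partial\Sigma$.

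The interior estimate uses uniform convexity. It rests on the convex cap argument of van Heijenoort \cite{vH}; for related compactness results see \cite{TW,Sm13}.

\begin{lemma}\label{int}
Given $\epsilon,\rho>0$, there are $r,C>0$ with the following property. Let $X\in\D$ satisfy $\kappa_i\geq\epsilon$, and let $\dist_g(p,\partial\Sigma)\geq\rho$. Then, in suitable normal coordinates centered at $X(p)$, a neighborhood of $p$ is mapped diffeomorphically onto a graph $z=u(x)$, $x\in B_r$, with $|Du|\le C$.
\end{lemma}

\begin{proof}
Let $\mathcal B\subset\Sigma$ be the open $g$-ball of radius $\rho$ about $p$. In normal coordinates at $X(p)$ the Christoffel symbols are $O(\rho)$ along $X(\mathcal B)$. After decreasing $\rho$ in terms of $\epsilon$, the Euclidean principal curvatures of $X|_{\mathcal B}$ are therefore at least $\epsilon/2$, and Euclidean and Riemannian lengths agree up to a factor $2$. We now argue in the Euclidean metric.

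Let $\ell$ be the height over the tangent plane at $p$, increasing to the inner side. All critical points of $\ell$ on $\mathcal B$ are nondegenerate extrema, and $p$ is a local minimum. Let $U_s$ be the component of $\{\ell<s\}\cap\mathcal B$ containing $p$. Call $s>0$ \emph{regular} if $\overline{U_s}$ is contained in $\mathcal B$ and contains no critical point other than $p$. The regular $s$ form an interval $(0,s_*)$.

For regular $s$, the level sets of $\ell$ in $\overline{U_s}\setminus\{p\}$ are $(n-1)$-spheres, immersed with positive principal curvatures in parallel hyperplanes. Their Gauss maps are coverings, which are one-sheeted near $p$ and hence at all levels. By Hadamard's theorem the level sets are embedded and convex. So $X(\overline{U_s})$ and a flat lid in $\{\ell=s\}$ bound a compact, connected, locally convex body $P_s$, which is convex by the Tietze--Nakajima theorem.

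Over the interior of its projection to the tangent plane, the lower boundary of $P_s$ is a graph with Hessian at least $\epsilon/2$. Hence $\operatorname{diam}P_s\le s+4\sqrt{s/\epsilon}$. Cutting with $2$-planes through the normal line at $p$, we see that each point of $U_s$ is joined to $p$ in $U_s$ by a convex arc of length at most $\pi\operatorname{diam}P_s$. So there is $s_0=s_0(\epsilon,\rho)\le1/\epsilon$ such that $U_s$ lies within $g$-distance $\rho/2$ of $p$ for all regular $s\le s_0$.

We claim that $s_0$ is regular. Otherwise $s_*\le s_0$, and $\overline{U_{s_*}}$ contains a critical point at level $s_*$, necessarily a local maximum. The small level spheres around it must be the level sets of $U_{s_*}$, since these are connected. Then $\overline{U_{s_*}}$ is a closed $n$-manifold in $\Sigma^\circ$. This is impossible, as $\Sigma$ is connected and has nonempty boundary.

Join $X(p)$ to an interior point of the lid of $P=P_{s_0}$ by a segment, and let $m$ be its midpoint. Take Euclidean coordinates $(y_1,y')$ centered at $m$, with the $y_1$-axis along the segment, and consider the spindles
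\[ \{\,|y_1|\le s_0/4,\ \ |y'|\le b\,(s_0^2/16-y_1^2)\,\},\qquad0\le b\le\epsilon/5 . \]
They lie within distance $s_0/4$ of $m$, so they miss the lid. The spindle with $b=0$, which contains both tips, lies in the interior of $P$. The meridians have curvature at most $2b<\epsilon/2$, so no spindle can touch $\partial P$ from inside. Hence all of them lie in $P$, and $P$ contains a ball about $m$ whose radius depends only on $\epsilon$ and $\rho$. With the $z$-axis directed from $X(p)$ to $m$, the lemma follows from the convexity of $P$.
\end{proof}

\subsection{Boundary estimates for second derivatives}

We use a barrier of the type introduced by Guan \cite{Gu}, and the method of Trudinger \cite{Tr} for the double normal derivative; compare \cite[Section 3]{Sui}.

\begin{prop}\label{C2b}
If $X\in\D$ satisfies \eqref{E}, then $\kappa_1\le C$ on $\partial\Sigma$.
\end{prop}

\begin{proof}
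\emph{Step 1.} Let $p\in\partial\Sigma$. Let $Z$ be a vector field with bounded $C^2$ norm on a neighborhood of fixed size of $\uX(p)$. We claim that
\begin{equation}\label{claim}
\tau_Z\le0\mbox{ on }\partial\Sigma\mbox{ near }p,\quad\tau_Z(p)=0\qquad\Longrightarrow\qquad h(Z,e)(p)\le C .
\end{equation}
Here ``near $p$'' also refers to a neighborhood of fixed size.

We work on the graph given by a boundary chart, with $p$ lying over $x_0\in B^+_{r/4}$. Put $Y=-\partial_z$, so that $\tau:=\tau_Y\geq c$, and let $w=\tau_Z/\tau$. By \eqref{Ltau},
\[ Lw+\frac2\tau\sum F^{ii}\nabla_i\tau\,\nabla_iw=O(\T). \]
By \eqref{dtau} and \eqref{F2}, $\nabla_i\tau=\lambda_iY_i+O(1)$ and $F^{ii}|\nabla_iw|\le CF^{ii}(1+\kappa_i)\le C\T$. Therefore
\[ |\tilde Lw|\le C\T,\qquad\mbox{where }\ \tilde L=L+\frac2\tau F^{ij}(h-\epsilon g)_{jk}Y_k\nabla_i . \]
The first order coefficients of $\tilde L$ are bounded, because $0<F^{ii}\lambda_i\le\Psi$.

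Fix $k_1\in(\epsilon_0,k_0)$ and let $\omega=1-e^{-Az}$. For $A$ large we have $\bn^2\omega\le-k_1|\bn\omega|\,\bar g$ near $\uX(p)$. By \eqref{Lfun} there is $c_0>0$ with $\tilde L\omega\le-3c_0\T+C$ there. On the part of the graph over $|x-x_0|\le\rho$ consider
\[ v=\omega+\sigma x_n-\frac{A_1}2x_n^2 . \]
Then
\[ \tilde Lv\le-3c_0\T+C+C(\sigma+A_1\rho)\T-A_1F^{ij}\nabla_ix_n\nabla_jx_n . \]
Since $|\nabla x_n|\geq c$, \eqref{F1} gives
\[ c_0\T+A_1F^{ij}\nabla_ix_n\nabla_jx_n\geq f(c_0,\dots,c_0,c^2A_1). \]
By \eqref{f2} we can fix $A_1$ so that the right side exceeds the constant $C$ above. We then take $\sigma$ small and $\rho\le\sigma/A_1$ small. As $u\geq0$, we get $v\geq0$ and $\tilde Lv\le-c_0\T$.

Now choose $A_2$ with $A_2\rho^2\geq\sup|w|$, and then $A_3$ large. The maximum principle gives $w\le A_3v+A_2|x-x_0|^2$, with equality at $p$. Hence $\partial_ew(p)\le C$, which is \eqref{claim}.

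\emph{Step 2.} The tangential components of $h$ are bounded by \eqref{tang}. Applying \eqref{claim} to $Z=\pm\partial_{x_i}$, $i<n$, bounds the mixed components.

\emph{Step 3.} Let $m$ be the minimum of $h(\xi,\xi)$ over all unit vectors tangent to $\partial\Sigma$. We show that $m-\epsilon\geq c$. We may assume $m\le k_1$.

Let the minimum be attained at $(p,\xi)$, and extend $\xi$ to a local unit tangent field on $\partial\Sigma$ with bounded derivatives. With the corresponding functions $R,\alpha$ of Section 2, put
\[ \bar\theta=\arccos(m/R)-\alpha,\qquad Z=\cos\bar\theta\,\ue-\sin\bar\theta\,\unu . \]
Since $0<m/R\le k_1/k_0<1$, the field $Z$ extends to a neighborhood of $\uX(p)$ with bounded $C^2$ norm. By \eqref{tang} and \eqref{range}, $-\pi<\theta-\bar\theta\le0$. Hence $\tau_Z=\sin(\theta-\bar\theta)\le0$ on $\partial\Sigma$ near $p$.

At $p$ we have $\cos(\theta+\alpha)=m/R<\cos\alpha$ and $\theta\geq0$, so $\theta+\alpha>0$ and $\theta=\bar\theta$. Thus $Z(p)=e$, and \eqref{claim} gives $h(e,e)(p)\le C$. With Step 2 we get $\kappa_1(p)\le C$, and therefore $m-\epsilon\geq\lambda_n(p)\geq c$.

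\emph{Step 4.} By Steps 2 and 3, at every boundary point
\[ h-\epsilon g\geq\operatorname{diag}\big(c,\dots,c,\,h(e,e)-C\big) \]
in an orthonormal frame ending with $e$. Now \eqref{E} and \eqref{f2} bound $h(e,e)$.
\end{proof}

\section{Global curvature estimates}

\subsection{A substitute for a convex function}

\begin{prop}\label{eta}
Assume {\rm(A)}. There is $C=C(N,\uX)$ such that for every $X\in\D$ there is a continuous function $\eta$ on $\Sigma$, $|\eta|\le C$, with the following property. If a smooth function $\varphi$ touches $\eta$ from above at $p\in\Sigma^\circ$, then
\[ |\nabla\varphi|\le C,\qquad\nabla^2\varphi\geq g-Ch\qquad\mbox{at }p . \]
\end{prop}

\begin{proof}
Under (A2), take a large multiple of the given function. If $X=\uX$, take $\eta=0$. So assume (A1), and let $X=X_T$ for an inward deformation with $T>0$.

The map $(q,t)\mapsto X_t(q)$ is locally injective on $W=\Sigma^\circ\times[0,T]$. We give $W$ the smooth structure and the metric for which this map is a local isometry. Each leaf $\Sigma^\circ\times\{t\}$ is strictly locally convex, and its outer side is the side of smaller $t$. We identify $M=\Sigma^\circ\times\{T\}$ with $(\Sigma^\circ,g)$.

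The length of a path in $\Sigma\times[0,T]$ means the length of its image in $N$. Let $d$ be the infimum of the lengths of paths from a given point to
\[ E=(\Sigma\times\{0\})\cup(\partial\Sigma\times[0,T]). \]
The function $d$ is continuous and vanishes exactly on $E$. By \eqref{short}, $d\le\operatorname{diam}(\Sigma,\underline g)$. Put $\mu=k_0-a>0$. We shall prove that if a smooth function $\varphi$ on $M$ touches $d|_M$ from below at $p$, then
\begin{equation}\label{conc}
|\nabla\varphi|\le1,\qquad\nabla^2\varphi\le h-\mu\,(g-\nabla\varphi\otimes\nabla\varphi)\qquad\mbox{at }p .
\end{equation}
This gives $\nabla^2e^{-\mu\varphi}\geq\mu e^{-\mu\varphi}(\mu g-h)$ at $p$. So a fixed large multiple of $e^{-\mu d(\cdot,T)}$ can be taken as $\eta$.

\emph{Step 1: shortest paths.} Let $l=d(p)$. The sets $\{d\geq\sigma\}$, $\sigma>0$, are compact in $W$. By the Arzel\`a--Ascoli theorem there is a unit speed minimizing path $\gamma:[0,l)\to W$ with $\gamma(0)=p$ and $d(\gamma(\sigma))=l-\sigma$. Away from $M$ it is a geodesic of $W$.

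A geodesic in the interior of $W$ either crosses a given leaf or touches it from the outer side. So $t$ has no local minimum along it. Hence, once $\gamma$ has left $M$, the function $t$ is strictly decreasing along $\gamma$. Therefore $\gamma$ consists of a geodesic $\gamma_1$ of $M$ followed by a geodesic $\gamma_2$ of $W$, where either part may be absent.

\emph{Step 2: the end point when $\gamma_2$ is present.} In this case $t$ decreases to a limit $t_*$, and the image of $\gamma_2$ converges in $N$. The fibers of $X_{t_*}$ are finite, so $\gamma_2$ converges to a point $(q_*,t_*)\in E$.

Suppose that $q_*\in\partial\Sigma$. Since $X_t(q_*)$ does not depend on $t$, and $dX_t\to dX_{t_*}$, the image of $\gamma_2$ arrives tangentially to $X_{t_*}$. Extend $X_{t_*}$ across the boundary near $q_*$, and let $s$ be the signed distance to this extension, positive on the outer side. By strict convexity, $s>0$ on the final part of $\gamma_2$. On the other hand, $\partial_t\,s(X_t(q))=-\phi\langle\bn s,\nu\rangle\le0$ near $(q_*,t_*)$, so $s(X_t(q))\le0$ there for $t\geq t_*$. This is a contradiction. Thus $\gamma_2$ ends on $\Sigma^\circ\times\{0\}$, and by minimality its final velocity is $\unu$.

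\emph{Step 3: the end point when $\gamma_2$ is absent.} Now $\gamma$ is a shortest path from $p$ to $\partial\Sigma$ in $(\Sigma,g)$. It arrives at a point $q_*$ with velocity $-e$. Let $\theta(t)$ be the angle \eqref{angle} at $q_*$. We claim that $\theta(T)\geq\pi/2$.

Suppose not. Take a chart of $\Sigma$ centered at $q_*$, and let $e(t)\in T_{q_*}\Sigma$ be the inward unit conormal at time $t$. For small $s>0$ consider the path
\[ t\mapsto\Big(s\,\frac{\cos\theta(T)}{\cos\theta(t)}\,e(t),\ t\Big),\qquad0\le t\le T . \]
Its image in normal coordinates at $\uX(q_*)$, divided by $s$, converges in $C^1$ on each interval of the partition to $\cos\theta(T)\,(\ue-\tan\theta(t)\,\unu)$ as $s\to0$. The limit is a segment of length $\sin\theta(T)<1$, traversed monotonically. The end point of the path in $M$ is at distance $O(s^2)$ from $\gamma(l-s)$. Hence $s=d(\gamma(l-s))\le s\sin\theta(T)+o(s)$, which is impossible.

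By \eqref{range} we now have $0<\frac\pi2+\alpha\le\theta(T)+\alpha<\frac\pi2$. Then \eqref{tang} gives
\begin{equation}\label{bconv}
\langle\mathbf B(\xi,\xi),e\rangle\geq R\cos\alpha\geq k_0\qquad\mbox{for all unit }\xi\in T_{q_*}\partial\Sigma .
\end{equation}

\emph{Step 4: admissible variations.} Suppose $\gamma_2$ is present and starts at $q\in M$. Extend $W$ slightly across $M$ near $q$. Consider a smooth variation of $\gamma_2$, with parameter $s$, whose initial points lie in $M$ and whose final points lie in $\Sigma^\circ\times\{0\}$.

If $\gamma_2$ is transverse to $M$, the varied curves lie in $W$ for small $s$. If it is tangent, consider the signed distance to $M$ along a varied curve. It vanishes at the initial point and has derivative $O(s)$ there. Its second derivative has a positive lower bound on a fixed initial interval. So only an initial arc of length $O(s)$ can leave $W$. Replacing this arc by a geodesic of $M$ with the same end points increases the length by at most $O(|s|^3)$. In both cases we may therefore ignore the constraint when computing first and second variations.

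In particular, if both parts are present, varying $q$ in $M$ shows that $\dot\gamma_1$ is the tangential part of $\dot\gamma_2$ at $q$. Both are unit vectors, so $\dot\gamma_1=\dot\gamma_2$ there.

\emph{Step 5: second variation.} Let $\xi\in T_pM$, and write $\xi=b\,\dot\gamma(0)+\xi^\perp$ with $\xi^\perp\perp\dot\gamma(0)$. Transport $\xi^\perp$ parallel along $\gamma_1$ in $M$, and then along $\gamma_2$ in $W$. Let $V$ be the field along $\gamma$ with normal part $e^{a\sigma}\xi^\perp(\sigma)$, and with tangential part equal to $b\dot\gamma(0)$ at $p$ and supported near $p$.

Choose a variation with field $V$ in which $\gamma_1$ is varied inside $M$. We let the initial point and the junction point move along geodesics of $M$, and the final point along a geodesic of $\Sigma^\circ\times\{0\}$ or of $\partial\Sigma$, according to the case. Let $l(s)$ be the length. By Step 4,
\[ \varphi(\exp^M_p(s\xi))\le l(s)+O(|s|^3),\qquad\varphi(p)=l(0). \]
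The first variation gives $\langle\nabla\varphi,\xi\rangle=-b$. In particular $|\nabla\varphi|\le1$.

We apply the second variation formula to $\gamma_1$ in $M$ and to $\gamma_2$ in $W$. By the Gauss equation, the sectional curvature of $M$ is also at least $-a^2$. The acceleration of a geodesic of $M$ is a multiple of $\nu$, so the junction contributes nothing. The initial point contributes nothing if $\gamma_1$ is present, and $h(\xi,\xi)\langle\nu,\dot\gamma(0)\rangle\le h(\xi,\xi)$ otherwise. The final point contributes at most $-k_0|V(l)|^2$, by Step 2 or by \eqref{bconv}. Therefore
\[ \nabla^2\varphi(\xi,\xi)\le l''(0)\le h(\xi,\xi)+\Big(\int_0^l2a^2e^{2a\sigma}\,d\sigma-k_0e^{2al}\Big)|\xi^\perp|^2\le h(\xi,\xi)-\mu|\xi^\perp|^2 . \]
Since $|\xi^\perp|^2=|\xi|^2-\langle\nabla\varphi,\xi\rangle^2$, this proves \eqref{conc}.
\end{proof}

\subsection{The maximum principle}

At a maximum point we extend the principal frame by parallel transport along radial geodesics. Components such as $h_{11}$ are then smooth functions, and their derivatives $\nabla_i$, $\nabla_{ii}$ at that point agree with those of the tensor.

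The first estimate depends on $\epsilon$ but holds in any $N$. The shift acts here like the strict condition of Ma, Trudinger and Wang \cite{MTW}.

\begin{prop}\label{C2e}
If $X\in\D$ satisfies \eqref{E} with $\epsilon>0$, then $\kappa_1\le C$ on $\Sigma$, where $C$ also depends on $\epsilon$.
\end{prop}

\begin{proof}
By Proposition \ref{C2b} we may assume that $\kappa_1$ attains its maximum at an interior point, and that $\kappa_1\geq\max\{1,2\kappa_n\}$ there. By \eqref{sim}, \eqref{d2} and concavity,
\[ 0\geq Lh_{11}\geq\kappa_1\sum F^{ii}\kappa_i(\kappa_1-\kappa_i)-C\kappa_1\T-C\kappa_1^2\geq\frac\epsilon{2n}\kappa_1^2\T-C\kappa_1\T-C\kappa_1^2 . \]
In the last step we kept only the term $i=n$. So either $\kappa_1\le C$ or $\T\le C$, and the second bound implies the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\epsilon_0=k_0/2$ and $\Psi=\vartheta\psi$, and let $\eta$ be given by Proposition \ref{eta}. If $\varphi$ touches $\eta$ from above at an interior point, then for $\epsilon_1$ small
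\begin{equation}\label{Lphi}
|\nabla\varphi|\le C,\qquad L\varphi\geq(1-C\epsilon)\T-C\geq\tfrac12\T-C
\end{equation}
at that point. On $\partial\Sigma$ we have $c\le\lambda_i\le C$ by Proposition \ref{C2b}. Below, $\beta\geq1$ is a constant to be chosen, and $C$ does not depend on $\beta$.

\emph{Case} (B1). It suffices to bound $\kappa_1$ at an interior maximum point of $\log\kappa_1+\beta\eta$ at which $\lambda_1\geq1$. Up to an additive constant, $-\beta^{-1}\log h_{11}$ touches $\eta$ from above there. By \eqref{Lphi},
\begin{equation}\label{up}
|\nabla h_{11}|\le C\beta\kappa_1,\qquad L\log h_{11}\le-\tfrac\beta2\T+C\beta .
\end{equation}
On the other hand, \eqref{sim} and \eqref{d2} give
\[ L\log h_{11}\geq-C\T-\frac1{\kappa_1}F^{pq,rs}\nabla_1h_{pq}\nabla_1h_{rs}-\frac1{\kappa_1^2}\sum F^{ii}(\nabla_ih_{11})^2 . \]
Let $J=\{i:F^{ii}>4F^{11}\}$. By concavity, the standard formula for $F^{pq,rs}$ (see \cite{An,Ge}) and \eqref{cod},
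\begin{align*}
-F^{pq,rs}\nabla_1h_{pq}\nabla_1h_{rs}&\geq2\sum_{i\in J}\frac{F^{ii}-F^{11}}{\kappa_1-\kappa_i}(\nabla_1h_{1i})^2\\
&\geq\frac3{2\kappa_1}\sum_{i\in J}F^{ii}(\nabla_1h_{1i})^2\geq\frac1{\kappa_1}\sum_{i\in J}F^{ii}\big((\nabla_ih_{11})^2-C\big).
\end{align*}
For $i\notin J$ we have $F^{ii}\le4\Psi/\lambda_1\le C$, and we use the first inequality of \eqref{up}. Altogether $L\log h_{11}\geq-C\T-C\beta^2$. Comparing with \eqref{up} and fixing $\beta$ large, we obtain a bound for $\T$, and hence for $\kappa_1$.

\emph{Case} (B2). Here we estimate $\lambda_n$ from below, which by the equation also bounds $\kappa_1$. Consider an interior maximum point of $-\log\lambda_n+\beta\eta$. Let $b^{ij}$ be the inverse of $h-\epsilon g$. As above,
\begin{equation}\label{up2}
L\log b^{nn}\le-\tfrac\beta2\T+C\beta .
\end{equation}
The tensor $\nabla h$ is now totally symmetric, and $F^{ii}=\Psi/(n\lambda_i)$. Put
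\[ L_0=\frac n\Psi L,\qquad S=\sum_{i,j}\frac{(\nabla_nh_{ij})^2}{\lambda_i\lambda_j}. \]
Differentiate $\log\det(h-\epsilon g)=n\log\Psi$ twice in the $n$-th direction. Using \eqref{sim}, $\kappa_n\le C$ and $0\le\kappa_i-\kappa_n\le\lambda_i$, we get
\[ L_0h_{nn}\le S+C+\sum_i\frac{(\kappa_i\kappa_n+K_N)(\kappa_n-\kappa_i)}{\lambda_i}\le S+C . \]
It follows that
\[ L_0\log b^{nn}=\frac{2S-L_0h_{nn}}{\lambda_n}-\sum_i\frac{(\nabla_ih_{nn})^2}{\lambda_i\lambda_n^2}\geq\frac{S-C}{\lambda_n}-\frac S{\lambda_n}\geq-C\T . \]
With \eqref{up2} and $\beta$ large, this bounds $\T$, and hence $1/\lambda_n$.
\end{proof}

\section{Existence for the shifted equation}

In this section $N$ is any complete manifold and $\epsilon\in(0,k_0)$ is fixed. Let $\D_\epsilon$ be the set of $X\in\D$ with $\kappa_i>\epsilon$. A constant is \emph{uniform} if it does not depend on the element of $\D_\epsilon$ under consideration; it may depend on $\epsilon$.

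\begin{lemma}\label{slab}
There are uniform constants $\delta_0,C$ such that every $X\in\D_\epsilon$ extends to an immersion $\Phi:\Sigma\times[-\delta_0,\delta_0]\to N$, $\Phi(\cdot,0)=X$, with the following properties. Here $z$ is the second variable, $Y=-\partial_z$, and the slab carries the metric $\Phi^*\bar g$.
\begin{enumerate}[{\rm(i)}]
\item $C^{-1}(g+dz^2)\le\Phi^*\bar g\le C(g+dz^2)$ and $|\bn Y|\le C$.
\item $\langle Y,\nu\rangle\geq C^{-1}$ on $\Sigma$. On $\partial\Sigma$ the same inequality holds for the outer normal of every element of $\D$.
\item If a piece of hypersurface in the slab has principal curvatures at least $\epsilon$, then its translates in $z$ within the slab have principal curvatures at least $\epsilon/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parts of the boundary charts over $B^+_{r/2}$ cover a $g$-neighborhood of $\partial\Sigma$ of uniform width $\rho$. Let $r'$ be the radius given by Lemma \ref{int}, and apply that lemma at the points of a maximal $r'/4$-separated subset of the complement. The number of these points is uniformly bounded, by \eqref{short} and an area count. We obtain a uniformly bounded number of open sets $G_i\subset\Sigma$, each a graph over a ball or half ball of uniform radius $r_i$, whose parts over half the radius cover $\Sigma$.

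In the $i$-th coordinate system let $Y_i=-\zeta_i(x)\partial_z$, where the cutoff $\zeta_i\geq0$ equals $1$ on $B_{r_i/2}$ and vanishes outside $B_{3r_i/4}$. For $q\in\Sigma$ put
\[ Y^q=\sum_{i:\,q\in G_i}Y_i . \]
This field is defined on a ball of uniform radius about $X(q)$ and has uniformly bounded $C^3$ norm. If the radius is small enough, then $Y^{q'}=Y^q$ on that ball for all $q'$ near $q$, because $\zeta_i$ vanishes near the edge of $G_i$. We have $\langle Y^q,\nu(q)\rangle\geq c$. For $q\in\partial\Sigma$ only boundary charts occur, so Lemma \ref{bdry} gives the rest of (ii).

Let $\Phi(q,z)$ be the image of $X(q)$ under the flow of $-Y^q$ at time $z$. The flow maps differ from the identity by $O(|z|)$ in $C^2$. This gives (i) and (iii) for a small uniform $\delta_0$.
\end{proof}

For a function $u$ on $\Sigma$ with $|u|\le\delta_0$, let $\kappa[u]$ denote the principal curvatures of its graph $X^u=\Phi(\cdot,u)$ with respect to the normal $\nu^u=\bn(u-z)/|\bn(u-z)|$.

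\begin{lemma}\label{graph}
There are uniform constants $\delta\in(0,\delta_0)$, $c_1$ and $C$ with the following property. Let $u$ be smooth, with $\kappa_i[u]>\epsilon$, $0<u\le\delta$ in $\Sigma^\circ$, and $u=0$, $\partial_eu>0$ on $\partial\Sigma$. Then $X^u\in\D_\epsilon$ and $|\nabla u|_g\le C$. If $\max u\geq\delta/2$, then
\[ \operatorname{Area}(X^u)\le\operatorname{Area}(X)-c_1 . \]
\end{lemma}

\begin{proof}
Let $\Omega=\{0\le z\le u\}$. By Lemma \ref{slab}(iii), the level sets of $-z$ and of $u-z$ are strictly locally convex in $\Omega$. So $e^{-Az}$ and $e^{A(u-z)}$ have positive definite Hessians on $\Omega$ for large $A$, which need not be uniform. Hence the hypersurfaces
\[ (1-t)e^{-Az}+te^{A(u-z)}=1,\qquad\mbox{that is,}\qquad z=\frac1A\log\big(1-t+te^{Au}\big), \]
are strictly locally convex for $0\le t\le1$. Their speed satisfies the conditions of Definition \ref{defD}. They continue the inward deformation from $X$ to $X^u$, so $X^u\in\D_\epsilon$.

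On the graph let $\tau=\langle Y,\nu^u\rangle=|\bn(u-z)|^{-1}$ and $Y^\top=Y-\tau\nu^u$. At an interior minimum point of $\tau-A_1z$, differentiation along $Y^\top$ gives
\[ 0=h^u(Y^\top,Y^\top)+\langle\bn_{Y^\top}Y,\nu^u\rangle+A_1\big(1+\tau\,dz(\nu^u)\big)\geq-C+A_1(1-C\tau), \]
where $h^u$ is the second fundamental form of the graph. With $A_1=2C$ we get $\tau\geq c$ at that point. On $\partial\Sigma$ we have $\tau\geq c$ by Lemma \ref{slab}(ii). So $\tau\geq c-A_1\delta\geq c/2$ everywhere if $\delta$ is small, and $|\nabla u|_g\le C$.

Finally, $\operatorname{div}\nu^u\geq n\epsilon/2$ in $\Omega$ by Lemma \ref{slab}(iii). The divergence theorem gives
\[ \operatorname{Area}(X)-\operatorname{Area}(X^u)\geq\frac{n\epsilon}2\operatorname{Vol}(\Omega). \]
If $u(p)\geq\delta/2$, then $u\geq\delta/4$ on a $g$-ball of uniform radius about $p$. This ball misses $\partial\Sigma$, so its area has a uniform lower bound by Lemma \ref{int}. Hence $\operatorname{Vol}(\Omega)\geq c$.
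\end{proof}

\begin{prop}\label{step}
Let $X\in\D_\epsilon$ satisfy $f(\kappa-\epsilon)\geq\psi(X,\nu)$. Then there is $X'\in\D_\epsilon$ which satisfies the same inequality, and for which either equality holds everywhere or $\operatorname{Area}(X')\le\operatorname{Area}(X)-c_1$.
\end{prop}

\begin{proof}
We may assume that $X$ is not a solution. From now on constants may depend on $X$. Put $G[u]=f(\kappa[u]-\epsilon)$ wherever $\kappa_i[u]>\epsilon$. This operator is elliptic, and concave in $\nabla^2u$. For $0\le s\le1$ consider
\begin{equation}\label{hom}
\left\{\begin{aligned}
G[u]&=\chi(u)\big((1-s)\,e^{Au}\,G[0]+s\,\psi(X^u,\nu^u)\big)&&\mbox{in }\Sigma,\\
u&=0&&\mbox{on }\partial\Sigma .
\end{aligned}\right.
\end{equation}
We choose $A$ so large that two conditions hold. First, $G[m]<e^{Am}G[0]$ for all constants $m\in(0,\delta]$, wherever $G[m]$ is defined. Second, the linearization of $G[u]-e^{Au}G[0]$ at $u=0$ has negative zeroth order coefficient. We then choose a smooth function $\chi\geq1$ with $\chi=1$ on $(-\infty,\delta/2]$. We take $\chi(\delta)$ so large that, at height $u=\delta$, the right side of \eqref{hom} exceeds $G[\delta]$ for all $s$, wherever $G[\delta]$ is defined.

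\emph{A priori bounds.} Let $u$ solve \eqref{hom} with $0\le u\le\delta$. At a positive maximum $m$ of $u$ we have $\kappa_i[m]\geq\kappa_i[u]>\epsilon$ and $G[u]\le G[m]$. Hence $u<\delta$, and $u\equiv0$ if $s=0$.

Let $s>0$. Then $0$ is a subsolution of \eqref{hom} but not a solution. In a local orthonormal frame of the graph, $h-\epsilon g$ has the form $P\,\nabla^2u\,P^{\mathsf T}+Q$, where $P$ is invertible and $P,Q$ depend smoothly on the point, $u$ and $\nabla u$. The concavity of $F$ therefore gives
\[ a^{ij}\nabla_{ij}u\le G[u]-G[0]+C(u+|\nabla u|)\le C(u+|\nabla u|), \]
with $a^{ij}$ continuous and positive definite, and $C$ depending on $u$. By the strong maximum principle and the Hopf lemma, $u>0$ in $\Sigma^\circ$ and $\partial_eu>0$ on $\partial\Sigma$.

By Lemma \ref{graph}, $X^u\in\D_\epsilon$ and $\nabla u$ is bounded. The right side of \eqref{hom} has a size independent of $s$ and $u$. So Proposition \ref{C2e} bounds $u$ in $C^2$ and makes the equation uniformly elliptic. The Evans--Krylov theorem \cite{Ev,Kr} and Schauder theory bound all derivatives of $u$, independently of $s\in(0,1]$. For $C_*$ large, all these solutions thus belong to the bounded open set
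\[ \mathcal O=\left\{u\in C_0^{4,1/2}(\Sigma)\ \left|\ \begin{aligned}&0<u<\delta\mbox{ in }\Sigma^\circ,\quad\partial_eu>0\mbox{ on }\partial\Sigma,\\&\kappa_i[u]>\epsilon+C_*^{-1},\quad\|u\|_{C^{4,1/2}}<C_*\end{aligned}\right.\right\}, \]
where the subscript $0$ indicates zero boundary values. In particular, \eqref{hom} has no solution on $\partial\mathcal O$ for $s\in(0,1]$.

\emph{The degree.} We use the degree of \cite{Li} for second order elliptic operators on such a set. It is invariant under homotopies without zeros on $\partial\mathcal O$. It equals $\pm1$ if there is exactly one zero and the linearization there is invertible, and it vanishes if there is no zero.

By the choice of $A$ and the implicit function theorem, for small $s$ the problem \eqref{hom} has a unique solution $u_s$ near $0$, and the linearization at $u_s$ is invertible. The zeroth order coefficient remains negative near $0$, and $0$ is a subsolution, so $u_s\geq0$ by the maximum principle. Hence $u_s\in\mathcal O$ for small $s>0$.

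By the a priori bounds and the uniqueness at $s=0$, all solutions in $\mathcal O$ tend to $0$ smoothly as $s\to0$. So $u_s$ is the only one for small $s>0$, and the degree is $\pm1$. By homotopy invariance, \eqref{hom} has a solution $u\in\mathcal O$ for $s=1$.

Put $X'=X^u$. Then $f(\kappa[X']-\epsilon)=\chi(u)\psi\geq\psi$. If $\max u\le\delta/2$, equality holds everywhere. Otherwise Lemma \ref{graph} gives the decrease of area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{step} repeatedly, starting from $\uX$. Since $c_1$ is uniform, the second alternative can occur at most $\operatorname{Area}(\uX)/c_1$ times in succession.
\end{proof}

\section{Existence in nonnegative curvature and in space forms}

\begin{proof}[Proof of Theorem \ref{T2}]
For small $\epsilon>0$ put $\vartheta=1-\epsilon/k_0$. Then $\underline\kappa_i-\epsilon\geq\vartheta\underline\kappa_i$, so by \eqref{f1}
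\[ f(\kappa[\uX]-\epsilon)\geq\vartheta\,\psi(\uX,\unu). \]
Theorem \ref{T3} provides $X_\epsilon\in\D$ with $f(\kappa[X_\epsilon]-\epsilon)=\vartheta\psi$. By Theorem \ref{T1},
\[ C^{-1}\le\kappa_i[X_\epsilon]-\epsilon\le C \]
with $C$ independent of $\epsilon$.

We can now use Lemma \ref{int} with $C^{-1}$ in place of $\epsilon$. As in the proof of Lemma \ref{slab}, each $X_\epsilon$ is covered by graphs whose number, size and slope are controlled independently of $\epsilon$. The graph functions are bounded in $C^2$ and solve concave uniformly elliptic equations. In the boundary charts they vanish on $\{x_n=0\}$. By the Evans--Krylov theorem and Schauder theory, all their derivatives are bounded on slightly smaller balls and half balls.

The usual patching argument for immersions covered by such graphs (see \cite{Lan}) gives $\epsilon_j\to0$ and diffeomorphisms $\Theta_j$ of $\Sigma$ such that $X_{\epsilon_j}\circ\Theta_j$ converges smoothly to an immersion $X$. The boundary charts restrict to a fixed atlas of $\partial\Sigma$, so the $\Theta_j$ can be taken to fix $\partial\Sigma$ pointwise. The limit $X$ is strictly locally convex and solves \eqref{P}.

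For a fixed large $j$, geodesic interpolation joins $X$ to $X_{\epsilon_j}\circ\Theta_j$ through strictly locally convex immersions with fixed boundary values. Since $X_{\epsilon_j}\in\D$, the solution $X\circ\Theta_j^{-1}$ is homotopic to $\uX$ in the required way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{T2} with $f=\sigma_n^{1/n}$ and right side $K^{1/n}$ or $\psi^{1/n}$. In (i), conditions (A1), with $a=0$, and (B1) hold. In (ii), condition (B2) holds, together with (A1) for $\mathbb R^{n+1}$ and $\mathbb S^{n+1}$, and (A2) for $\mathbb H^{n+1}$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{bdry}}

We extend $\uX$ slightly across $\partial\Sigma$ as a strictly locally convex immersion. The plan is to show that a small cap of $X_t$ at $p$ remains starshaped with respect to certain points of this extension.

\emph{Step 1: the cap.} Take normal coordinates $x=(x',x_{n+1})$ at $\uX(p)$ with $\unu(p)=-\partial_{n+1}$ and $\ue(p)=\partial_n$. Let $B$ be a small strongly convex ball about the origin. In $B$, the sheet of the extended $\uX$ through $p$ is a graph $S=\{x_{n+1}=w(x')\}$ with $w(0)=0$, $Dw(0)=0$ and $D^2w\geq k_0/2$. Let $s$ be the signed distance to $S$, positive on the outer side, and put
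\[ \varrho=s+s^2,\qquad\ell=x_{n+1}-\mu|x|^2,\qquad\mu=k_0/40 . \]
If $B$ is small enough, then in $B$
\begin{equation}\label{a1}
\bn^2\varrho>0,\qquad-3\mu\bar g\le\bn^2\ell<0,\qquad\langle\bn\varrho,\bn\ell\rangle<0,
\end{equation}
and $\ell\geq4\mu|x|^2$ on $\{\varrho\le0\}$. So for small $b>0$ the cap $D=\{\varrho\le0,\ \ell\le b\}$ is compact and lies in $\{|x|^2\le b/(4\mu)\}$.

We take $b$ to be a regular value of $\ell\circ\uX$ on $\partial\Sigma\cap\uX^{-1}(B)$. Let $U_0$ be the set of points of $\Sigma$ in the sheet through $p$ at which $\ell\le b$, and let $I=U_0\cap\partial\Sigma$.

\emph{Step 2: the centers.} For $y\in B$ let $V_y(x)=-\exp_x^{-1}y$, so that $\bn_{V_y}V_y=V_y$. Let $y_0$ be the point of $S$ over $x'=(0,\dots,0,-b)$. It does not belong to $\uX(U_0)$. We claim that, for $b$ small and all $y\in S$ close enough to $y_0$,
\begin{align}
\langle V_y,\bn\ell\rangle&>0\quad\mbox{on }D\cap\{\ell=b\},\label{a2}\\
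\langle V_y,\nu\rangle&>0\quad\mbox{on }I,\mbox{ for every }X\in\D.\label{a3}
\end{align}

For $x\in D\cap\{\ell=b\}$, Taylor's formula and \eqref{a1} give
\[ \langle V_{y_0},\bn\ell\rangle\geq b-\ell(y_0)-\tfrac32\mu\dist(x,y_0)^2\geq\tfrac58b-O(b^{3/2})>0 . \]
This proves \eqref{a2}.

For \eqref{a3}, let $\nu_\theta=\cos\theta\,\unu+\sin\theta\,\ue$. Consider the compact set of pairs $(q,\theta)\in I\times[0,\pi-\theta_0]$ for which the form $\langle\mathbf B,\nu_\theta\rangle$ is nonpositive at $q$. By Section 2 it contains all pairs arising from $\D$, and all pairs with $\theta\le\theta_0$. It suffices to show that $\langle V_{y_0},\nu_\theta\rangle>0$ on this set.

Let the geodesic of $\partial\Sigma$ from $q$ to $p$ have length $\sigma=O(b^{1/2})$ and initial direction $\xi$. At $\uX(q)$ we have
\[ -V_{y_0}=\sigma\xi+\tfrac12\sigma^2\,\mathbf B(\xi,\xi)-b\,\ue+O(b^{3/2}). \]
For $\theta\geq\theta_0$ this gives $\langle V_{y_0},\nu_\theta\rangle\geq b\sin\theta_0-O(b^{3/2})>0$. For $\theta=0$ the inequality follows from the strict convexity of $\varrho$. For $0<\theta<\theta_0$, the vector $\nu_\theta$ is a positive combination of $\nu_0$ and $\nu_{\theta_0}$. This proves \eqref{a3}.

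No open piece of $S$ lies in a hyperplane of our coordinate system. So we can fix $y_1,\dots,y_{n+1}\in S\setminus\uX(U_0)$, satisfying \eqref{a2} and \eqref{a3}, such that the vectors $V_{y_i}(0)=-y_i$ are linearly independent. All choices so far depend only on $\uX$.

\emph{Step 3: good sets.} Let $X_t$, $0\le t\le T$, be an inward deformation. Put
\[ \tau_i=\langle V_{y_i},\nu\rangle,\qquad Q_t=\{q\in X_t^{-1}(B):\ \ell(X_t(q))\le b\}. \]
Call $U\subset Q_t$ \emph{good at time $t$} if
\begin{enumerate}
\item[(G1)] $U$ is compact, relatively open in $Q_t$, and $U\cap\partial\Sigma=I$;
\item[(G2)] $\varrho\circ X_t\le0$ on a neighborhood of $U$ in $\Sigma$;
\item[(G3)] $\tau_i>0$ on $U$ for all $i$.
\end{enumerate}
The set $U_0$ is good at time $0$, by the strict convexity of $\varrho$. Steps 4 and 5 will show that there is a good set at time $T$.

\emph{Step 4: continuation.} Let $U$ be good at time $t_0<T$. Choose a compact neighborhood $O\subset X_{t_0}^{-1}(B)$ of $U$, with $O\cap Q_{t_0}=U$, on which the inequalities in (G2) and (G3) hold. For $t>t_0$ close to $t_0$, the set $O\cap Q_t$ lies in an arbitrarily small neighborhood of $U$, and it satisfies (G1) and (G3).

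To check (G2), follow the flow of the time dependent field $-(\phi/\tau_1)V_{y_1}^\top$ on $O$, which vanishes on $\partial\Sigma$. Along its trajectories
\[ \frac d{dt}X_t(q(t))=-\frac\phi{\tau_1}V_{y_1}. \]
So the image points move along geodesics toward $y_1$, and they remain in the convex set $\{\varrho\le0\}$.

\emph{Step 5: limits.} Let $t_j\uparrow t$, with $t_j<t$, and let $U_j$ be good at time $t_j$. After passing to a subsequence, $U_j$ converges to a compact set $U\supset I$ in the Hausdorff distance. Then $X_t(U)\subset D$, and $\tau_i\geq0$ on $U$ at time $t$. We show that $U$ is good. Each $q\in U$ is of one of three types.
\begin{enumerate}
\item $\ell(X_t(q))<b$.
\item $\ell(X_t(q))=b$, and $q$ is not a critical point of $\ell\circ X_t$. By the choice of $b$, this includes all boundary points at level $b$, and there the level set is transverse to $\partial\Sigma$.
\item $\ell(X_t(q))=b$, and $q\in\Sigma^\circ$ is critical. By \eqref{a2} and $\tau_1\geq0$, $\bn\ell$ is then a positive multiple of $\nu$. Hence $\nabla^2\ell=\bn^2\ell-|\bn\ell|h<0$, and $q$ is a nondegenerate local maximum.
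\end{enumerate}

\emph{Proof of} (G1). In each case $q$ has a neighborhood $O$ such that $O\cap Q_{t_j}$ is connected for large $j$, and every point of $O\cap Q_t$ is a limit of points of $O\cap Q_{t_j}$. For type (3), take a coordinate ball; then $O\setminus Q_{t_j}$ is empty or a convex set shrinking to $q$, and $n\geq2$. The set $U_j$ is open and closed in $Q_{t_j}$ and meets $O$. So
\begin{equation}\label{a4}
O\cap Q_{t_j}\subset U_j
\end{equation}
for large $j$, and hence $O\cap Q_t\subset U$. If $q\in\partial\Sigma$, then $q\in O\cap Q_{t_j}$, so $q\in I$.

\emph{Proof of} (G2). Suppose that $\varrho(X_t(q))=0$ at some $q\in U\cap\Sigma^\circ$. Then $q$ is a local maximum point of $\varrho\circ X_t$ on $Q_t$. For types (1) and (3), $Q_t$ is a neighborhood of $q$. In all cases, therefore,
\[ \bn\varrho=m_1\bn\ell+m_2\nu,\qquad\bn^2\varrho-m_1\bn^2\ell-m_2h\le0\quad\mbox{on }\ker d(\ell\circ X_t), \]
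where $m_1\geq0$, and $m_1=0$ for types (1) and (3). The kernel is nontrivial, so $m_2>0$ by \eqref{a1}. The last inequality of \eqref{a1} now excludes type (3).

For type (1) put $q(t')=q$. For type (2) choose a smooth curve $q(t')$, $t'\le t$, with $q(t)=q$ and $\ell(X_{t'}(q(t')))=b$. In both cases the left derivative of $\varrho(X_{t'}(q(t')))$ at $t'=t$ is $-m_2\phi<0$. So $\varrho(X_{t_j}(q(t_j)))>0$ for large $j$, while $q(t_j)\in U_j$ by \eqref{a4}. This is a contradiction.

Thus $\varrho\circ X_t<0$ on $U\cap\Sigma^\circ$. Near $I$, the function $\varrho\circ X_t$ vanishes on $\partial\Sigma$ and has conormal derivative $-\sin\theta<0$. This proves (G2). It also shows that $y_i\notin X_t(U)$.

\emph{Proof of} (G3). Suppose that $\tau_i(q)=0$ at some $q\in U$. By \eqref{a3}, $q\in\Sigma^\circ$. The vector $V=V_{y_i}$ is nonzero and tangent to the hypersurface at $q$. A curve starting at $q$ with velocity $-V$ stays in $U$ for a short time, by \eqref{a2} and (G1). The initial derivative of $\tau_i$ along it is
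\[ -h(V,V)-\langle\bn_VV,\nu\rangle=-h(V,V)<0 . \]
This contradicts $\tau_i\geq0$ on $U$.

\emph{Step 6: the graph.} Let $U$ be good at time $T$, and let $X=X_T$. Choose $r_1>0$, depending only on $\uX$, such that on $\{|x|\le r_1\}\subset B$ we have $\ell<b$ and the $V_{y_i}$ are linearly independent. The $g$-ball $\mathcal B$ of radius $r_1$ about $p$ is connected and contained in $Q_T$, so $\mathcal B\subset U$. With $Y=\sum V_{y_i}$ we get
\[ \langle Y,\nu\rangle=\sum_i|\langle V_{y_i},\nu\rangle|\geq c\quad\mbox{on }\mathcal B . \]
This holds for every element of $\D$, in particular for $\uX$.

Choose new coordinates $(x,z)$ near the origin such that $\partial_z=-Y$, $S=\{z=0\}$, and the part of $S$ coming from $\Sigma$ is $\{x_n\geq0\}$. After decreasing $r_1$, the map $x\circ X$ is a local diffeomorphism on $\mathcal B$, and the inverse of its differential is bounded. It maps $\mathcal B\cap\partial\Sigma\subset I$ into $\{x_n=0\}$. Also $dx_n(e)>0$ near $p$, since this quantity is positive at $t=0$ and never vanishes during the deformation.

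The segments parallel to the $x_n$-axis can therefore be lifted to $\mathcal B$, starting from $\partial\Sigma$, for a length independent of $X$. This represents a neighborhood of $p$ as a graph $z=u(x)$ over a fixed half ball, with $|Du|\le C$ and $u=0$ on $\{x_n=0\}$. Finally, $u\geq0$ by (G2). \qed

\end{document}
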